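\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sw}{\operatorname{Sw}^{\mathrm{naive}}}
\newcommand{\pr}{\mathrm{pr}}

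\begin{document}

\title{A direct proof of the localized Abbes--Saito formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The localized Abbes--Saito formula refines the Grothendieck--Ogg--Shafarevich formula in any dimension. It computes the localized characteristic class of a smooth $\ell$-adic sheaf by its Swan class, in cohomology with support on the boundary. T.~Tsushima proved it using the theorem of Abbes and Saito and assuming strong resolution of singularities. We give a short proof that needs neither. We regard the localized class as a linear form on class functions and compute it by one intersection formula on a log product.
\end{abstract}

\section{Introduction}

On a curve, the Grothendieck--Ogg--Shafarevich formula expresses the Euler characteristic of a smooth $\ell$-adic sheaf through its rank and its Swan conductors. K.~Kato and T.~Saito \cite{KS} extended it to any dimension, replacing the conductors by a $0$-cycle class on the boundary, the Swan class. A.~Abbes and T.~Saito \cite{AS} lifted this numerical formula to an equality of cohomology classes, for sheaves that are potentially of Kummer type. T.~Tsushima \cite[Theorem 4.1]{T} showed that, if strong resolution of singularities holds, the equality is already true with supports. For a smooth scheme $X$, a dense open immersion $j\colon U\to X$ with complement $S$, and a smooth $\ell$-adic sheaf $\cF$ on $U$, his formula reads
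\[
C_S^{00}(j_!\cF)=-\cl(\Sw(\cF))\quad\text{in } H^0_S(X,\cK_X).
\]

Tsushima's proof develops localized classes of cohomological correspondences and their pull-backs, in order to split the left side into terms indexed by the elements $\sigma$ of a Galois group. The term $\sigma=1$ is treated by Saito's computation for tame sheaves \cite[Proposition 3.1.1]{S}. The terms $\sigma\ne1$ are taken from the main theorem of Abbes and Saito \cite[Theorem 3.3.1]{AS}.

In this paper we prove the formula without these results and without the resolution hypothesis (Theorem \ref{main}). The argument has three steps.

First, for a Galois covering $V\to U$ with group $G$, we express $C_S^{00}$ as the value $c(\chi)$ of a linear form at a class function $\chi$ with $\chi(1)=0$. On $(V\times V)/G$, the class $c(\chi)$ is the intersection of the unit section with the other sheets over the diagonal. These are disjoint over $U$, so the support on $S$ comes for free (Lemma \ref{support}).

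Second, we compute $c(\chi)$ on an alteration as an intersection with the log diagonal (Proposition \ref{pull}). The vanishing statement behind this computation reduces to the homotopy invariance of cohomology.

Third, we apply this formula twice. For one alteration the intersection is empty, which shows that $c(\chi)$ depends only on the values of $\chi$ at elements of $p$-power order. We may then replace the character of $\cF$ by its Brauer character. For another alteration the formula is the definition of the Swan class.

Besides the standard formalism of \'etale cohomology and cycle classes, we use Abhyankar's lemma and Gabber's prime-to-$\ell$ alterations. Under Tsushima's hypothesis the latter can be replaced by resolutions.

Several ideas come from earlier work. The groupoid $(V\times V)/G$ is used in ramification theory by Abbes and Saito \cite{AS2}, and $c$ is a form of the non-commutative trace of \cite[III B]{SGA5}. Lemma \ref{vanishing} is a variant of the computation on the log blow-up due to Faltings \cite{Fa} and Pink \cite{P}; see also \cite[\S2.2]{KS} and \cite[Lemma 2.2.4]{AS}. Lemma \ref{barrier} is due to Kato and Saito, and Lemma \ref{type}.2 adapts their result on log fixed points \cite[Corollary 1.2.7]{KS}. The passage to Brauer characters follows Deligne's argument for Euler characteristics \cite{I}.

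The recent papers \cite{YZ}, \cite{SXY} and \cite{BXY} compare characteristic classes with the characteristic cycle. The comparison of that cycle with the Swan class of \cite{KS} is a separate question, treated in \cite{UYZ} under hypotheses that include resolution. We do not use the characteristic cycle.

\begin{notation}
We fix a perfect field $k$ of characteristic exponent $p$ and a prime $\ell$ invertible in $k$. Apart from strictly local schemes, all schemes are separated and of finite type over $k$. A \emph{$p$-element} of a finite group is an element whose order is a power of $p$, the identity included. Galois coverings are connected, finite and \'etale, and the group acts on the right.

Let $E$ be a finite extension of $\mathbb{Q}_\ell$, with ring of integers $\cO$, maximal ideal $\lambda$ and residue field $\F$. Put $\La=\cO/\lambda^n$. Smooth $\La$-sheaves have free stalks of finite rank. We write $\cK_T$ for the dualizing complex of $T$ over $k$ and put $H_i(T)=H^{-2i}(T,\cK_T(-i))$. If $T$ is closed in $T'$, this group is $H^{-2i}_T(T',\cK_{T'}(-i))$. The cycle map $\cl\colon CH_i(T)\to H_i(T)$ commutes with proper push-forward and with refined pull-back along morphisms of smooth schemes \cite[Lemma 2.1.2]{KS}.

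Throughout, $X$ is smooth of dimension $d$, and $j\colon U\to X$ is a dense open immersion with complement $S$. Working on each component, we assume that $X$ is connected.
\end{notation}

\section{Review of the localized characteristic class and the Swan class}

\subsection{Localized characteristic class}

We regard $X$, $U$ and $S$ as subschemes of $X\times X$ through the diagonal $\delta$. Let $\cN$ be the derived direct image of $\La$ from $X\times X\setminus X$ to $X\times X$. Let $V\to U$ be a Galois covering with group $G$, and let $\cL$ be a smooth $\La$-sheaf on $U\times U$ associated with a representation of $G\times G$. On $X\times X$ we put
\begin{equation}\label{bar}
\bar{\cL}=(j\times1)_!\,R(1\times j)_*\cL\,(d)[2d].
\end{equation}

\begin{lemma}\label{basic}
1. $R\Gamma_S(X\times X,\bar{\cL})=0$.

\noindent 2. $R\Gamma_U(U\times U,\cL\otimes\cN)=0$.
\end{lemma}

\begin{proof}
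1. If $\cL=\cG\boxtimes\cG'$, the K\"unneth formula \cite[III, \S1]{SGA5} gives
\[
\bar{\cL}=j_!\cG\boxtimes Rj_*\cG'(d)[2d]=R(1\times j)_*(j_!\cG\boxtimes\cG')(d)[2d].
\]
This complex has no cohomology with support in a closed subset of $X\times S$. The assertion therefore holds for free $\La[G\times G]$-modules. This ring is self-injective, so every finite module has a right resolution by finite free modules. The general case follows from the spectral sequence of such a resolution.

2. Since $\cL$ is locally free, $\cL\otimes\cN$ is a derived direct image from the complement of the diagonal.
\end{proof}

Suppose that we are given $\phi\in\Gamma(U,\delta^*\cL)$ and $\epsilon\colon\delta^*\cL\to\La$. By Lemma \ref{basic}.1, the class $\phi\cup[U]\in H^{2d}_U(U\times U,\cL(d))$ extends uniquely to $\bar\phi\in H^0_X(X\times X,\bar{\cL})$. By Lemma \ref{basic}.2, the image of $\bar\phi$ in $H^0_X(X\times X,\bar{\cL}\otimes\cN)$ comes from a unique class
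\[
\bar\phi^{\mathrm{loc}}\in H^0_S(X\times X,\bar{\cL}\otimes\cN).
\]
As $\delta^*\bar{\cL}=j_!\delta^*\cL(d)[2d]$, the map $\epsilon$ induces $\delta^*\bar{\cL}\to\cK_X$. We obtain
\[
C(\cL,\phi,\epsilon)=\epsilon(\delta^*\bar\phi^{\mathrm{loc}})\in H^0_S(X,\cK_X\otimes\delta^*\cN)=H^0_S(X,\cK_X).
\]
The last identification comes from the triangle $\La\to\cK_X\to\cK_X\otimes\delta^*\cN\to$ given by purity, and from $H^0_S(X,\La)=H^1_S(X,\La)=0$. The class is linear in $\epsilon$. Every step is functorial in $\cL$, so a morphism $\alpha\colon\cL\to\cL'$ gives
\begin{equation}\label{funct}
C(\cL,\phi,\epsilon'\circ\alpha)=C(\cL',\alpha(\phi),\epsilon').
\end{equation}

For a smooth $\La$-sheaf $\cF$ on $U$, the classes of \cite[Definitions 3.2, 3.4 and Remark 3.5]{T} are
\begin{align*}
C^0_S(j_!\cF)&=C(\mathcal{H}om(\pr_2^*\cF,\pr_1^*\cF),\mathrm{id},\Tr),\\
C^{00}_S(j_!\cF)&=C^0_S(j_!\cF)-\rk(\cF)\cdot C^0_S(j_!\La).
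\end{align*}
A smooth $E$-sheaf $\cF$ is treated through the reductions $\cF_n$ modulo $\lambda^n$ of a lattice. With coefficients in $E$, the group $H^0_S(X,\cK_X)$ means the inverse limit over $n$ tensored with $E$, and $C_S^{00}(j_!\cF)$ is the class of $(C_S^{00}(j_!\cF_n))_n$.

\subsection{Log product and Swan class}\label{swan}

Let $X'$ be the blow-up of $X$ along $S$. By a \emph{good alteration} we mean a proper, surjective, generically finite morphism $h\colon Z\to X$ factoring through $X'$, where $Z$ is smooth and connected and $W=h^{-1}(U)$ is the complement of a divisor $D=\bigcup_iD_i$ with simple normal crossings. We will use the following two theorems.

\medskip\noindent
\emph{Gabber's theorem} \cite[Theorem 2.1]{IT}. Let $T$ be an integral scheme and $T_0\ne T$ a closed subset. There is a projective, surjective, generically finite morphism $Z\to T$ of degree prime to $\ell$, with $Z$ smooth and connected, such that the inverse image of $T_0$ is the support of a divisor with simple normal crossings.

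\medskip\noindent
\emph{Abhyankar's lemma} \cite[XIII, \S5]{SGA1}. Let $t_1,\dots,t_s$ be part of a regular system of parameters of a strictly local regular scheme. On the locus $t_1\cdots t_s\neq0$, a torsor under a group of invertible order $m$ becomes trivial after adjoining the $t_i^{1/m}$.

\medskip
Let $h$ be a good alteration. For each $i$, blow up $Z\times Z$ along $D_i\times D_i$ and remove the proper transform of $Z\times D_i$. Let $P^+$ be the fiber product of these schemes over $Z\times Z$. If $t_i^{(1)}$ and $t_i^{(2)}$ are local equations of $D_i\times Z$ and $Z\times D_i$, then $P^+$ is obtained by adjoining variables $u_i$ subject to
\begin{equation}\label{chart}
t_i^{(1)}=u_i\,t_i^{(2)}.
\end{equation}
Put $A_i=\{u_i=0\}$ and $B_i=\{t_i^{(2)}=0\}$, and let $A=\bigcup A_i$ and $B=\bigcup B_i$. The equations show that $P^+$ is smooth and that $A\cup B$ has simple normal crossings. They also show that
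\begin{equation}\label{open}
\text{the inverse image of $W\times Z$ in $P^+$ is }P^+\setminus(A\cup B)=W\times W.
\end{equation}
The \emph{log product} is $P=P^+\setminus A$. The diagonal lifts to the \emph{log diagonal} $\tilde\delta\colon Z\to P$. On it we have $u_i=1$, provided $t_i^{(1)}$ and $t_i^{(2)}$ come from the same equation of $D_i$.

\begin{lemma}[{\cite[Proposition 1.1.6]{KS}}]\label{barrier}
The closure of $W\times_UW$ in $P^+$ is contained in $P$.
\end{lemma}

\begin{proof}
The two maps to $X'$ agree on the closure. The exceptional divisor of $X'$ pulls back to $\sum m_iD_i$ with all $m_i>0$. Near a point of the closure, pull back a local equation of this divisor by the two maps. By \eqref{chart} we get $v_1\prod u_i^{m_i}=v_2$ on $W\times_UW$, with units $v_1,v_2$ on $P^+$. This equation persists on the closure, so the $u_i$ are invertible there.
\end{proof}

We recall the Swan class from \cite[\S\S3.2, 4.1, 4.2]{KS} and \cite[\S3.2]{AS}. Let $V\to U$ be a Galois covering with group $G$, and let $\bar f\colon Y\to X$ be the normalization of $X$ in $V$. Choose a good alteration $h=\bar f\circ\bar g$ factoring through $Y$, and let $g\colon W\to V$ be the restriction of $\bar g$.

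For $\sigma\in G$, let $\Gamma_\sigma=\{(v,v\sigma)\}\subset V\times V$, and choose a $d$-cycle $\gamma_\sigma$ on $(g\times g)^{-1}(\Gamma_\sigma)$ representing $(g\times g)^![\Gamma_\sigma]$. If $\sigma\ne1$, its closure $\bar\gamma_\sigma$ in $P$ meets the log diagonal only in $D$. In $CH_0(Y\setminus V)_{\mathbb{Q}}$ one puts
\begin{equation}\label{s}
s_{V/U}(\sigma)=-\frac1{\deg g}\,\bar g_*\tilde\delta^!\bar\gamma_\sigma\quad(\sigma\ne1),\qquad
s_{V/U}(1)=-\sum_{\sigma\ne1}s_{V/U}(\sigma).
\end{equation}
These classes are independent of the choices. Exchanging the two factors gives $s_{V/U}(\sigma)=s_{V/U}(\sigma^{-1})$, so the choice between left and right actions is immaterial.

Let $\cF$ be a smooth $E$-sheaf such that $\cF_1$ corresponds to a representation $\bar M$ of $G$. The Brauer trace $\Tr^{\mathrm{Br}}(\sigma:\bar M)$ of a $p$-element is the sum of the Teichm\"uller lifts of its eigenvalues. The naive Swan class is
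\begin{equation}\label{sw}
\Sw(\cF)=\frac1{|G|}\sum_{\text{$p$-elements }\sigma}\Tr^{\mathrm{Br}}(\sigma:\bar M)\cdot\bar f_*s_{V/U}(\sigma).
\end{equation}

\section{Localized characteristic class of a class function}

In this section $V\to U$ is any Galois covering, $G$ is its group, and $\chi\colon G\to\La$ is a class function.

\subsection{Definition and support}

Let $q\colon Q=(V\times V)/G\to U\times U$ be the quotient by the diagonal action. It is finite and \'etale. The scheme $I=q^{-1}(U)$ over the diagonal consists of the points $[v\tau,v]$ with $\tau\in G$. We call the conjugacy class of $\tau$ the \emph{type} of such a point. The type is locally constant, so $\chi$ defines a locally constant function on $I$. The points of type $1$ form the unit section $e\colon U\to I$, and we put $I'=I\setminus e(U)$.

We regard $q_*\La$ as the free $\La$-module on the sheaf of sets $Q$. Let $\epsilon_\chi\colon\delta^*q_*\La\to\La$ send a generator $x\in I$ to $\chi(x)$.

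\begin{definition}
We put $c(\chi)=C(q_*\La,e,\epsilon_\chi)\in H^0_S(X,\cK_X)$. This class is linear in $\chi$.
\end{definition}

\begin{lemma}\label{char}
1. If a smooth $\La$-sheaf $\cF$ corresponds to a representation of $G$ with character $\chi$, then $C^{00}_S(j_!\cF)=c(\chi-\chi(1))$.

\noindent 2. The class $c(\chi)$ is unchanged when $V$ is replaced by a larger Galois covering and $\chi$ by its inflation.
\end{lemma}

\begin{proof}
1. Write $\cF=V\times^GM$. A point $[v_1,v_2]$ of $Q$ defines the isomorphism $[v_2,m]\mapsto[v_1,m]$ between stalks of $\cF$. The resulting map $q_*\La\to\mathcal{H}om(\pr_2^*\cF,\pr_1^*\cF)$ sends $e$ to the identity and pulls $\Tr$ back to $\epsilon_\chi$. Hence $C^0_S(j_!\cF)=c(\chi)$ by \eqref{funct}. In particular $C^0_S(j_!\La)=c(1)$.

2. Apply \eqref{funct} to the map of free modules induced by the projection between the two schemes $Q$.
\end{proof}

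Let $\bar q\colon\bar Q\to X\times X$ be the normalization in $Q$. Let $\cA$ be the complex on $\bar Q$ obtained from $\La_Q(d)[2d]$ by derived direct image to $\bar q^{-1}(U\times X)$ followed by extension by zero. Since $\bar q$ is finite, $\bar q_*\cA$ is the complex \eqref{bar} for $\cL=q_*\La$. Consider the closed subsets
\[
\Sigma_0=\bar q^{-1}(S),\qquad \Sigma=\Sigma_0\cup e(U),\qquad \bar I'=\Sigma_0\cup I'
\]
of $\bar Q$. By Lemma \ref{basic}.1, the cycle class of $e(U)$ in $Q$ extends uniquely to
\[
a\in H^0_\Sigma(\bar Q,\cA).
\]
We have $\Sigma\cap\bar I'=\Sigma_0$, and $\cA$ vanishes on $\Sigma_0$. So restriction gives
\[
a|_{\bar I'}\in H^0_{\Sigma_0}(\bar I',\cA)=H^{2d}_S(X,j_!q_*\La_{I'}(d)).
\]

\begin{lemma}\label{support}
If $\chi(1)=0$, then $c(\chi)=\epsilon_\chi(a|_{\bar I'})$.
\end{lemma}

\begin{proof}
The image of $a$ in $H^0_X(X\times X,\bar q_*\cA)$ is $\bar e$, because this holds over $U\times U$. The complex $R\Gamma_{e(U)}(Q,q^*\cN)$ is a direct summand of $R\Gamma_U(U\times U,q_*\La\otimes\cN)=0$. Hence the image of $a$ in $H^0_\Sigma(\bar Q,\cA\otimes\bar q^*\cN)$ lifts to a class with support in $\Sigma_0$. By uniqueness, this lift is $\bar e^{\mathrm{loc}}$.

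On $\bar I'$ the supports $\Sigma$ and $\Sigma_0$ coincide, so $\bar e^{\mathrm{loc}}|_{\bar I'}$ is the image of $a|_{\bar I'}$. As $\chi(1)=0$, the map $\epsilon_\chi$ factors through restriction to $\bar I'$, and the lemma follows.
\end{proof}

\subsection{Covering of the log product}\label{cover}

Let $H\subset G$ be an $\ell$-subgroup. Let $h\colon Z\to X$ be a good alteration together with a lift $W\to V/H$ of $W\to U$. The pull-back of $V$ to $W$ is then induced from an $H$-torsor. Hence the pull-back $Q_W\to W\times W$ of $Q$ is associated with an $H\times H$-torsor.

Let $\nu\colon R^+\to P^+$ be the normalization in $Q_W$, and put $R=\nu^{-1}(P)$. By normality, $Q_W\to Q$ extends to a morphism $\rho$:
\[
\begin{CD}
Q_W @>>> R @>{\iota}>> R^+ @>{\rho}>> \bar Q\\
@VVV @VV{\nu}V @VV{\nu}V @VV{\bar q}V\\
W\times W @>{\kappa}>> P @>{\iota}>> P^+ @>>> X\times X.
\end{CD}
\]

\begin{lemma}\label{vanishing}
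The complex $\iota_!\cK_R$ and its Tate twists have no cohomology with support in $\nu^{-1}(B)$.
\end{lemma}

\begin{proof}
Twists play no role in the argument, and we omit them. We must show that $R\Gamma_B(P^+,\iota_!\nu_*\cK_R)=0$. For a set $J$ of indices, put $A_J=\bigcap_{i\in J}A_i$ and $B_J=\bigcap_{i\in J}B_i$, an empty intersection being $P^+$.

We first reduce to constant sheaves. On $P$ we have $\nu_*\La=\kappa_*\cL$, where $\cL$ is the direct image of $\La_{Q_W}$. As $H\times H$ is an $\ell$-group, $\cL$ has a finite filtration by locally constant sheaves $\cL_s$ with successive quotients $\F$. By Abhyankar's lemma, each $\kappa_*\cL_s$ is locally constant on the strata of $(P,B\cap P)$. So the subsheaf $\kappa_*\cL_s/\kappa_*\cL_{s-1}$ of $\kappa_*\F=\F$ is $0$ or $\F$ on each connected stratum.

It follows that $\nu_*\La$ lies in the triangulated category generated by the sheaves $\F_{F\cap P}$, where $F$ runs over the connected components of the $B_J$. The Verdier dual of $\nu_*\La$ is $\nu_*\cK_R$. The dual of $\F_{F\cap P}$ is a shift and twist of itself, since $F$ is smooth and $\La$ is self-injective. By the Mayer--Vietoris sequence for supports, it now suffices to prove
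\[
R\Gamma_{B_{J'}}(P^+,\iota_!\F_{F\cap P})=0\quad\text{for }J'\ne\emptyset.
\]

Fix $i\in J'$. The sheaf $\iota_!\F_{F\cap P}$ is resolved by the constant sheaves on the $F\cap A_L$. It is thus a successive extension of shifts of the complexes $[\F_T\to\F_{T\cap A_i}]$, with $T=F\cap A_L$ and $i\notin L$. Put $T'=T\cap B_{J'}$. By purity, $R\Gamma_{B_{J'}}$ of such a complex is, up to shift and twist, the cone of
\[
R\Gamma(T',\F)\longrightarrow R\Gamma(T'\cap A_i,\F).
\]
On $B_i$, equation \eqref{chart} reads $t_i^{(1)}=0$ and leaves $u_i$ free. So $T'$ is a line bundle with zero section $T'\cap A_i$, and the map is an isomorphism.
\end{proof}

We identify $\Gamma=W\times_UW$ with $\rho^{-1}(e(U))\subset Q_W$. By Lemma \ref{barrier}, its closure $\bar\Gamma$ in $R^+$ is contained in $R$. We put
\[
\tilde I=\nu^{-1}(\tilde\delta(Z)),\qquad I_W=\tilde I\cap Q_W=I\times_UW.
\]

To control $\tilde I\cap\bar\Gamma$ we use a special model of $V$. On the normalization $Y$ of $X$ in $V$, let $\cI_\sigma$ be the ideal generated by the functions $\sigma^*b-b$. For $\sigma\ne1$ it is the unit ideal on $V$. Let $Y'$ be the blow-up of $Y$ along the product of the $\cI_\sigma$ for $\sigma\neq1$ and the ideal of $S$. Each factor becomes invertible on $Y'$. The group $G$ acts on $Y'$, and the quotient $Y'/H$ exists because $Y'$ is projective over $X$. This quotient is proper over $X$, maps to $X'$, and restricts to $V/H$ over $U$.

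\begin{lemma}\label{type}
1. The scheme $I_W$ is dense in $\tilde I$, and the type extends to a locally constant function on $\tilde I$.

\noindent 2. If $W\to V/H$ extends to $Z\to Y'/H$, the type of every point of $\tilde I\cap\bar\Gamma$ consists of $p$-elements.
\end{lemma}

\begin{proof}
1. Let $x$ be a geometric point of $\tilde I$ and $z$ its image in $Z$. Let $Z_z$, $P_z$ and $R_x$ be the strict localizations. Put $m=|H|$, let the $t_i$ be equations of the $D_i$ through $z$, and set
\[
Z^\sharp=Z_z[t_i^{1/m}],\qquad P^\sharp=P_z\times_{\pr_2,Z_z}Z^\sharp.
\]
Both schemes are regular and strictly local. Let $p_2\colon P^\sharp\to Z^\sharp$ be the projection. The unit $u_i$ has an $m$-th root equal to $1$ on the log diagonal. So $\pr_1$ lifts to $p_1\colon P^\sharp\to Z^\sharp$ with
\begin{equation}\label{root}
p_1^*t_i^{1/m}=u_i^{1/m}\,p_2^*t_i^{1/m}.
\end{equation}
The inverse image of the log diagonal in $P^\sharp$ is a copy of $Z^\sharp$, on which $p_1=p_2=\mathrm{id}$.

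By Abhyankar's lemma, $W\to V/H$ lifts to $\psi\colon W^\sharp=Z^\sharp\times_ZW\to V$. Over $W\times W$, the sections
\[
[(\psi p_1)\tau,\ \psi p_2]\qquad(\tau\in G)
\]
trivialize the pull-back of $Q_W$ to $P^\sharp$. By normality they extend to finite maps $P^\sharp\to R\times_PP_z$. The target is a disjoint union of integral local schemes, one of which is $R_x$. So for some $\tau$ we get a finite surjection $P^\sharp\to R_x$.

The inverse image of $\tilde I$ in $R_x$ is therefore the image of $Z^\sharp$. On the dense open subscheme $W^\sharp$ the map is $[\psi\tau,\psi]$. Thus $x$ lies in the closure of the part of $I_W$ of type $\tau$, and in the closure of no other part. This proves 1.

2. Since $Y'\to Y'/H$ is finite, $\psi$ extends to $Z^\sharp\to Y'$. Let $y$ be the geometric point of $Y'$ given by the closed point of $Z^\sharp$. Suppose that $x\in\bar\Gamma$. Then some point $\xi$ of $P^\sharp$ over $W\times W$ maps to $\Gamma$, which means that
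\begin{equation}\label{fixed}
(\psi p_1)\tau=\psi p_2
\end{equation}
at $\xi$. This equality of maps to $Y'$ persists on the reduced closure of $\xi$. At the closed point it says that $\tau$ fixes $y$.

If $\tau$ is not a $p$-element, it has a power $\sigma\ne1$ whose order $N$ is invertible in $k$. The ideal $\cI_\sigma\cO_{Y'}$ is invertible and stable under $\tau$. At $y$ it has a generator of the form $b=\sigma^*b_0-b_0$, and $\tau^*b/b$ is a unit.

Since $b$ is invertible over $U$, the function $\psi^*b$ is a unit times a monomial in the $t_i^{1/m}$. By \eqref{root}, the ratio $p_2^*\psi^*b/p_1^*\psi^*b$ is a unit on $P^\sharp$ with value $1$ at the closed point. By \eqref{fixed}, it equals $p_1^*\psi^*(\tau^*b/b)$ at $\xi$, and hence on the closure of $\xi$. So $\tau^*b/b$ has value $1$ at $y$. As $\tau$ fixes $y$, the same holds for all powers of $\tau$. Dividing the identity $\sum_{s=0}^{N-1}(\sigma^s)^*b=0$ by $b$ and evaluating at $y$ gives $N=0$ in $k$, a contradiction.
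\end{proof}

\subsection{Pull-back}

We stay in the setting of subsection \ref{cover} and assume that $\chi(1)=0$. By Lemma \ref{type}.1, $\chi$ is a locally constant function on $\tilde I$. Let $\tilde I_\chi$ be the open and closed subset where it is nonzero, and put
\[
\theta_\chi=\chi\cdot\nu^*[\tilde\delta(Z)]\in H^{2d}_{\tilde I_\chi}(R,\La(d)).
\]
The points of $\tilde I\cap\Gamma$ have type $1$, so $\tilde I_\chi\cap\bar\Gamma$ lies over $D$. Choose a $d$-cycle $\gamma$ on $\Gamma$ representing the refined pull-back of $[e(U)]$ by $Q_W\to Q$, and let $\bar\gamma$ be its closure in $\bar\Gamma$.

\begin{proposition}\label{pull}
In $H^{2d}_D(Z,\La(d))=H_0(D)$ we have
\[
h^*c(\chi)=\nu_*\bigl(\theta_\chi\cap\cl(\bar\gamma)\bigr).
\]
\end{proposition}

\begin{proof}
The closed subset $\Theta=\bar\Gamma\cup\nu^{-1}(B)$ of $R^+$ contains $\rho^{-1}(\Sigma)$, and $\Theta\setminus\nu^{-1}(B)=\Gamma$. By Lemma \ref{vanishing}, restriction to $Q_W$ is an isomorphism
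\begin{equation}\label{iso}
H^{-2d}_\Theta(R^+,\iota_!\cK_R(-d))\xrightarrow{\ \sim\ }H_d(\Gamma).
\end{equation}
By \eqref{open}, $\rho^*\cA$ is the extension by zero of $\La_{Q_W}(d)[2d]=\cK_{Q_W}(-d)[-2d]$. It therefore maps to $\iota_!\cK_R(-d)[-2d]$, and $\rho^*a$ defines an element of the left side of \eqref{iso}. So does $\cl(\bar\gamma)$, because $\bar\Gamma$ is closed in $R^+$ and contained in $R$. Both elements restrict to $\cl(\gamma)$, so they are equal.

Restrict this equality to $R$, cap it with $\theta_\chi$ and apply $\nu_*$. Since $\tilde I_\chi\cap\Theta$ lies over $D$, we get an equality in $H_0(D)$. The class $\cl(\bar\gamma)$ gives the right side of the proposition.

To see what $\rho^*a$ gives, let $\tilde I'\subset\tilde I$ be the closure of $I'_W=I'\times_UW$, and let $j_W\colon W\to Z$ be the inclusion. We have $\tilde I_\chi\subset\tilde I'$ and $\rho(\tilde I')\subset\bar I'$. The operation first restricts $\rho^*a$ to $\tilde I'$, which yields
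\[
h^*(a|_{\bar I'})\in H^{2d}_D(Z,j_{W!}\nu_*\La_{I'_W}(d)).
\]
It then applies the morphism
\[
j_{W!}\nu_*\La_{I'_W}(d)[2d]\longrightarrow\nu_*(\cK_R|_{\tilde I'})(-d)[-2d]\xrightarrow{\ \theta_\chi\ }\nu_*\cK_{\tilde I'}\longrightarrow\cK_Z.
\]
By adjunction, this morphism is determined by its restriction to $W$. There $\nu$ is \'etale, so $\theta_\chi$ is $\chi$ times the cycle class of $I_W$, and the morphism is $\epsilon_\chi$. By Lemma \ref{support} the result is $h^*c(\chi)$.
\end{proof}

In both corollaries below we use that $h_*h^*$ is multiplication by $\deg h$ on $H^{2d}_S(X,\La(d))$.

\begin{corollary}\label{wild}
If $\chi$ vanishes on the $p$-elements of $G$, then $c(\chi)=0$.
\end{corollary}

\begin{proof}
Let $H$ be a Sylow $\ell$-subgroup of $G$. Gabber's theorem, applied to $Y'/H$ and the complement of $V/H$, gives a good alteration $h\colon Z\to Y'/H\to X$ of degree prime to $\ell$. By Lemma \ref{type}.2, $\tilde I_\chi\cap\bar\Gamma$ is empty. So $h^*c(\chi)=0$ by Proposition \ref{pull}, and $\deg h$ is invertible in $\La$.
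\end{proof}

\begin{corollary}\label{finite}
Let $h=\bar f\circ\bar g$ and $\bar\gamma_\sigma$ be as in subsection \ref{swan}. If $\chi(1)=0$, then
\[
\deg h\cdot c(\chi)=\sum_{\sigma\ne1}\chi(\sigma)\cl(h_*\tilde\delta^!\bar\gamma_\sigma).
\]
\end{corollary}

\begin{proof}
Take $H=1$. Then $Q_W$ is a disjoint union of copies of $W\times W$ indexed by $G$, and $R$ is a disjoint union of copies of $P$. The copy of index $\sigma$ maps to $Q$ by $g\times g$ followed by the \'etale map $(v_1,v_2)\mapsto[v_1\sigma,v_2]$. The latter pulls $e(U)$ back to $\Gamma_\sigma$. So on this copy we may take $\gamma=\gamma_\sigma$, and we have $\theta_\chi=\chi(\sigma)[\tilde\delta(Z)]$. Apply $h_*$ to Proposition \ref{pull}.
\end{proof}

\section{Proof of the localized Abbes--Saito formula}

\begin{theorem}\label{main}
Let $X$ be a smooth scheme of dimension $d$ over a perfect field $k$, and let $j\colon U\to X$ be a dense open immersion with complement $S$. Let $E$ be a finite extension of $\mathbb{Q}_\ell$, where $\ell$ is invertible in $k$. For every smooth $E$-sheaf $\cF$ on $U$,
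\[
C_S^{00}(j_!\cF)=-\cl(\Sw(\cF))\quad\text{in }H^0_S(X,\cK_X).
\]
\end{theorem}

\begin{proof}
Let $M$ be the representation of $\pi_1(U)$ given by a lattice of $\cF$. Put $r=\rk(\cF)$ and $\bar M=M/\lambda M$. Let $V\to U$ be a Galois covering with group $G$ that trivializes $\cF_1$. Define a class function on $G$ by
\[
\beta(\sigma)=\begin{cases}\Tr^{\mathrm{Br}}(\sigma:\bar M)-r&\text{if $\sigma$ is a $p$-element,}\\ -r&\text{otherwise.}\end{cases}
\]
It satisfies $\beta(1)=0$.

Let $\Pi$ be the image of $\pi_1(U)$ in $G\times\mathrm{Aut}(M)$, and let $G_n$ be its image in $G\times\mathrm{Aut}(M/\lambda^nM)$. Thus $G_1=G$. The kernel of $\Pi\to G_n$ is a pro-$\ell$ group, so a $p$-element of $G_n$ lifts to an element of $\Pi$ of the same order. The eigenvalues of this lift on $M$ are roots of unity of order prime to $\ell$. Its trace is therefore the Brauer trace of its image in $G$.

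Hence $\beta$ takes values in $\cO$. Moreover, if $\chi_n$ is the character of $M/\lambda^nM$, then $\chi_n-r$ agrees on the $p$-elements of $G_n$ with the inflation of $\beta$ modulo $\lambda^n$. Lemma \ref{char} and Corollary \ref{wild}, applied to $G_n$, give
\[
C^{00}_S(j_!\cF_n)=c(\chi_n-r)=c(\beta).
\]

Now fix $h$ and the cycles $\bar\gamma_\sigma$ for the covering $V\to U$ as in subsection \ref{swan}. They do not depend on $n$. By Corollary \ref{finite},
\[
\deg h\cdot C^{00}_S(j_!\cF_n)=\sum_{\sigma\ne1}\beta(\sigma)\cl(h_*\tilde\delta^!\bar\gamma_\sigma)
\]
for every $n$. We pass to the limit, divide by $\deg h=|G|\deg g$, and use \eqref{s} and $\beta(1)=0$. The result is
\[
C^{00}_S(j_!\cF)=-\frac1{|G|}\sum_{\sigma\in G}\beta(\sigma)\cl(\bar f_*s_{V/U}(\sigma)).
\]
Since $\sum_{\sigma\in G}s_{V/U}(\sigma)=0$, we may replace $\beta$ by $\beta+r$. By \eqref{sw}, the right side is then $-\cl(\Sw(\cF))$.
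\end{proof}

\begin{remark}
Tsushima derives the Kato--Saito conductor formula in characteristic $p>0$ from the localized Abbes--Saito formula and a push-forward formula \cite[Corollaries 5.7 and 5.8]{T}. Resolution enters that derivation only through the former, so Theorem \ref{main} makes it unnecessary there as well. We have neither used nor reproved the push-forward formula.
\end{remark}

\end{document}
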